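\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\cA{\mathcal{A}}
\def\cK{\mathcal{K}}
\def\A{\mathbf{A}}
\def\HH{\ddot{\mathbf{H}}}
\def\SH{\mathbf{S}\ddot{\mathbf{H}}}
\def\M{\mathsf{M}}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\z{\mathbf{z}}
\def\p{\mathbf{p}}
\def\k{\Bbbk}
\def\m{\mathfrak{m}}
\def\Sg{\mathfrak{S}}
\def\Res{\mathrm{Res}}
\def\Ker{\mathrm{Ker}\,}
\newcommand{\no}[1]{\medskip\noindent\textbf{#1.}\ }

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{theor}{Theorem}
\numberwithin{equation}{section}

\title[Hall algebra and a presentation of Cherednik algebras]{The elliptic Hall algebra and a presentation of spherical Cherednik algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

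\begin{document}
\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

In this paper we find the relations which cut the spherical double affine Hecke algebra of $GL(n)$ out of the elliptic Hall algebra. The answer holds for all $n$ over the ring $\cA=\Z[q^{\pm1},v^{\pm1}]$. It therefore holds for every value of the parameters, roots of unity included, and in every characteristic.

\medskip

We start from the classical picture. The Hall algebra of a discrete valuation ring is the ring of symmetric functions. It maps onto the positive spherical affine Hecke algebra of $GL(n)$, which is the ring of symmetric polynomials in $n$ variables. The kernel is generated by the elementary symmetric functions $e_m$ with $m>n$.

Schiffmann and Vasserot \cite{SV} constructed the affine analogue of this map. Let $\cK$ be the fraction field of $\cA$, and let $\A_\cK$ be the Drinfeld double of the elliptic Hall algebra of \cite{BS}. The main theorem of \cite{SV} is an $SL(2,\Z)$-equivariant surjection
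$$\Psi_n:\A_\cK\to\SH_{n,\cK}$$
onto Cherednik's spherical algebra. It is also shown there that the positive half of $\A_\cK$ is the stable limit of the positive halves of the $\SH_{n,\cK}$. This leaves open the description of the kernel of $\Psi_n$, and the case of special parameters.

Each primitive vector $\x\in\Z^2$ gives a copy of the ring of symmetric functions in $\A_\cK$, with elementary symmetric functions $e_k^\x$. Let $\A$ be the $\cA$-algebra generated by all the $e_k^\x$. We show that $\A$ is a free $\cA$-module with a basis indexed by convex paths. We also show that it contains elements $\M_k(f)$, one for each symmetric Laurent polynomial $f$ in $k$ variables, which every $\Psi_n$ sends to the generalized Macdonald operator
$$\sum_{I\subset\{1,\dots,n\},\ |I|=k}f(x_I)\prod_{i\in I,\,j\notin I}\frac{vx_i-v^{-1}x_j}{x_i-x_j}\prod_{i\in I}\partial_i .$$
Here $\partial_i$ is the $q$-shift in $x_i$, and $\M_k(1)=e_k^{(0,1)}$. Let $J_n\subset\A$ be the two-sided ideal generated by the $SL(2,\Z)$-translates of the $\M_m(f)$ with $m>n$. Let $\SH_n$ be the spherical algebra over $\cA$ (Section~2.1), with $\SH_0=\cA$. Our main result is Theorem~\ref{T:main}.

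\begin{theor}
For every $n\ge0$ the maps $\Psi_0,\dots,\Psi_n$ induce an isomorphism
$$\A/J_n\ \simeq\ \SH_0\times\SH_1\times\cdots\times\SH_n .$$
The kernel of $\Psi_n:\A\to\SH_n$ is generated by $J_n$ and $e_n^{(1,0)}e_n^{(-1,0)}-q^n$. Both statements remain true after any base change $\cA\to\k$.
\end{theor}

Over $\cA$ no finite set generates the kernel. Away from roots of unity, however, one relation is enough (Theorem~\ref{T:one}). Put $t=v^2$.

\begin{theor}
Let $\k$ be a field in which none of $q$, $t$, $q/t$ is a root of unity. Then
$$\A_\k\big/\big(e_{n+1}^{(0,1)}\big)\simeq\prod_{j=0}^n\SH_{j,\k},\qquad
\A_\k\big/\big(e_{n+1}^{(0,1)}+e_n^{(1,0)}e_n^{(-1,0)}-q^n\big)\simeq\SH_{n,\k}.$$
\end{theor}

For $\k=\cK$ this presents the spherical algebra by generators and relations: one adds a single relation to those of Burban and Schiffmann. The theorem also applies to the Hall algebra of every elliptic curve over a finite field, supersingular or not.

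The algebras $\SH_n$ do not form a projective system under the maps $\Psi_n$, since $e_n^\x$ is invertible in $\SH_n$ and vanishes in $\SH_{n-1}$. The stable limit theorem for the whole double takes the following form instead (Theorem~\ref{T:limit}).

\begin{theor}
For any field $\k$ and any $q,v\in\k^\times$, the algebra $\A_\k$ embeds as a dense subalgebra of $\prod_{n\ge0}\SH_{n,\k}$.
\end{theor}

Let us relate these results to earlier work. Presentations in rank one are well known, see e.g.\ \cite{Ko}. A second construction of $\Psi_n$ was given in \cite{FFJMM}. Di Francesco and Kedem \cite{DK} introduced the generalized Macdonald operators and considered the quotient of the Hall algebra which imposes a finite number of variables. Negu\c{t} \cite{Ne} constructed an integral form of the positive half as a shuffle algebra. He proved that it has a PBW basis and is generated by the analogues of the $\M_k(f)$. Jindal and Negu\c{t} \cite{JN} proved that an integral double shuffle algebra surjects onto the $K$-theoretic Coulomb branch of a quiver, which for the Jordan quiver is a form of $\SH_n$. So the integral surjectivity in Theorem~\ref{T:PBW} is essentially known, and its PBW statement is a doubled version of that of \cite{Ne}, with a different proof. In the cohomological setting, Muthiah and Weekes \cite{MW} showed that the kernel of the map from the limit quantized zastava to a quantized zastava is generated by monopole operators. This concerns positive halves, and Proposition~\ref{P:half} is its $K$-theoretic counterpart for the Jordan quiver. The filtration by partitions used there goes back to \cite{FHHSY}. To our knowledge the kernel of $\Psi_n$ on the whole double had not been determined, even over $\cK$.

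The passage from a half to the double rests on the $SL(2,\Z)$-symmetry. Modulo $J_n$ the elements $e_n^\x$ are normal, and $q^{-n}e_n^\x e_n^{-\x}$ is a central idempotent which does not depend on $\x$. On the corresponding factor, every half-plane of $\Z^2$ gives a section of $\Psi_n$. Overlapping half-planes give the same section, and this forces $\Psi_n$ to be injective there.

\medskip

Sections~1 and~2 collect what we need on the Hall algebra and on Cherednik algebras. The integral form is studied in Section~3, and the kernel is computed in Section~4. Section~5 reduces the relations to one, and Section~6 treats the stable limit. Note that our $t$ is Macdonald's parameter $v^2$. The parameter called $t$ in the first arXiv version of \cite{SV}, whose normalizations we follow, is our $q/v$.

\section{Elliptic Hall algebra}

\no{1.1} For $r\ge1$ set
$$\gamma_r=q^{-r}(1-t^r)(1-q^rt^{-r}).$$
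We call a commutative $\cA$-algebra $\k$ \emph{admissible} if all the $1-q^r$ and $\gamma_r$ are invertible in it. Let $\cA^\circ\subset\cK$ be obtained from $\cA$ by inverting these elements and the nonzero integers. Let $\Lambda$ be the ring of symmetric functions over $\cA$. The symbols $e_k,p_k,m_\lambda$ are as in \cite{M1}. For $\x=(a,b)$ put $d(\x)=\gcd(a,b)$.

The $\cK$-algebra $\A_\cK$ has generators $P_\x$, $\x\in\Z^2\setminus\{0\}$, and the following relations.
\begin{enumerate}
\item[i)] If $\x,\y$ are collinear then $[P_\x,P_\y]=0$.
\item[ii)] If $\x$ is primitive, $\det(\x,\y)\neq0$, and the triangle $0,\x,\x+\y$ has no interior lattice point, then
$$[P_\y,P_\x]=\mathrm{sign}\det(\x,\y)\,(q^{d(\y)}-1)\,\Theta_{\x+\y}.$$
Here, for $\z$ primitive,
\begin{equation}\label{E:theta}
1+\gamma_1\sum_{k\ge1}\Theta_{k\z}s^k=\exp\Big(\sum_{r\ge1}\frac{\gamma_r}{r}P_{r\z}s^r\Big).
\end{equation}
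\end{enumerate}
This is the algebra of \cite{BS}, \cite{SV}, whose generators are $\tilde t_\x=d^{-1}(q^{-d}v^d-v^{-d})P_\x$ with $d=d(\x)$. It is $\Z^2$-graded, and $\alpha\in SL(2,\Z)$ acts on it by $P_\x\mapsto P_{\alpha\x}$.

\no{1.2} For $\x$ primitive let $f\mapsto f^\x$ be the homomorphism $\Lambda\to\A_\cK$ with $p_r^\x=P_{r\x}$. Write $\Lambda^\x$ for its image, and put $E^\x(s)=\sum_ke_k^\x s^k$. Let $\A$ be the $\cA$-subalgebra generated by all the $\Lambda^\x$. For a commutative $\cA$-algebra $\k$ put $\A_\k=\A\otimes_\cA\k$.

A \emph{convex path} $\p$ is a finite multiset of nonzero vectors of $\Z^2$, called its steps. For $\x$ primitive let $\p(\x)$ be the partition formed by the integers $r\ge1$ with $r\x\in\p$, counted with multiplicity. Put
$$b_\p=\prod_\x m_{\p(\x)}^\x\ \in\A,$$
where the factors are ordered by increasing argument of $\x$ in $(0,2\pi]$.

\begin{theo}[Burban--Schiffmann, {\cite[Sections 5, 6]{BS}}]\label{T:BS}
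The $b_\p$ form a $\cK$-basis of $\A_\cK$. Their $\cA^\circ$-span $\A^\circ$ is a subalgebra.
\end{theo}

In \cite{BS} it is shown that the ordered monomials in the $\tilde t_\x$ are a basis of the algebra generated by the $\tilde t_\x$ over $\C[\sigma^{\pm1/2},\bar\sigma^{\pm1/2}]$, where $q=\bar\sigma^{-1}$ and $v=(\sigma\bar\sigma)^{-1/2}$. The statement above follows, because the relations are defined over $\cK$ and the change of basis is invertible over $\cA^\circ$.

Let $F\subset\Q(q,t)$ be the fixed field of the involution $t\mapsto q/t$. All the constants in i) and ii) lie in $F$. Hence the $F$-span $\A_F$ of the $b_\p$ is also a subalgebra.

\no{1.3} Put $U=\{(a,b);\,b>0\}$ and $Q=\{(a,b)\ne0;\,a,b\ge0\}$. A \emph{half-plane} is an $SL(2,\Z)$-translate of $U$, and a \emph{quadrant} is a translate of $Q$. For such a set $C$ let $\A^C_\cK$ be the subalgebra generated by the $P_\x$ with $\x\in C$, and put $\A^C=\A\cap\A_\cK^C$. These subalgebras are graded. We will use the following elementary facts.
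\begin{itemize}
\item Every quadrant lies in a half-plane. So does every pair of primitive vectors which are not opposite.
\item Two half-planes which are not opposite contain a common quadrant.
\item Any two primitive vectors are joined by a chain in which consecutive terms form a basis of $\Z^2$.
\end{itemize}

\begin{lem}\label{L:gen}
Let $\k$ be admissible. The subalgebra of $\A_\k$ generated by the $P_{(a,1)}$, $a\in\Z$, contains $e_k^\z$ for all $k$ and all primitive $\z\in U$. In particular the $P_{(a,1)}$ generate $\A_\cK^U$.
\end{lem}

\begin{proof}
The right hand side of \eqref{E:theta} equals $E^\z(-s/t)E^\z(-ts/q)/E^\z(-s)E^\z(-s/q)$. Thus $\gamma_1\Theta_{k\z}$ is $\pm\gamma_ke_k^\z$ plus a polynomial over $\cA$ in $e_1^\z,\dots,e_{k-1}^\z$.

We argue by induction on the second coordinate $b$ of $k\z$, the case $b=1$ being trivial. If $b\ge2$ there is a vector $\x$ with $\det(\x,\z)=1$ whose second coordinate lies in $[1,b-1]$. Put $\y=k\z-\x$. Then $\y$ is primitive, its second coordinate lies in $[1,b-1]$, and ii) gives the identity $\gamma_1[P_\y,P_\x]=(q-1)\gamma_1\Theta_{k\z}$ in $\A$. Over $\k$ we can solve it for $e_k^\z$.
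\end{proof}

\section{Double affine Hecke algebras}

\no{2.1} Fix $n\geq1$. Put $W=\Sg_n$ and $\widehat W=\Z^n\rtimes W$. The group $\widehat W$ acts on $\cK(x_1,\dots,x_n)$. An element $\mu\in\Z^n$ acts by $\partial^\mu=\prod_i\partial_i^{\mu_i}$, where $\partial_ix_j=q^{\delta_{ij}}x_j\partial_i$. Set
$$c(z)=\frac{vz-v^{-1}}{z-1},\qquad T_i=v+c(x_i/x_{i+1})(s_i-1),\qquad\omega=s_{n-1}\cdots s_1\partial_1 .$$
We identify the double affine Hecke algebra $\HH_n$ with its image in the polynomial representation \cite{Ch}. This is the $\cA$-algebra generated by the $x_i^{\pm1}$, the $T_i$ and $\omega^{\pm1}$. It contains the commuting elements $Y_i=T_i\cdots T_{n-1}\,\omega\,T_1^{-1}\cdots T_{i-1}^{-1}$.

Let $S\in\HH_{n,\cK}$ be the idempotent of the finite Hecke algebra with $T_iS=ST_i=vS$. Put
$$\SH_{n,\cK}=S\HH_{n,\cK}S,\qquad\SH_n=\HH_nS\cap\SH_{n,\cK},\qquad\SH_{n,\k}=\SH_n\otimes_\cA\k .$$
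If $\sum_{w\in W}t^{l(w)}$ is invertible in $\k$, then $S$ is defined over $\k$ and $\SH_{n,\k}$ is the usual spherical algebra $S\HH_{n,\k}S$.

For $h\in\HH_n$ let $\Res(h)=\sum_\mu h_\mu(x)\partial^\mu$ be the difference operator which agrees with $h$ on symmetric functions. The map $hS\mapsto\Res(h)$ identifies $\SH_n$ with the set of $W$-invariant operators in $\Res(\HH_n)$. The denominators of the $h_\mu$ are products of factors $q^rx_i-x_j$ with $i\ne j$, so the $h_\mu$ can be specialized at any values of $q,v$. We grade operators by $\deg x_i=(1,0)$ and $\deg\partial_i=(0,1)$.

\no{2.2} The algebra $\HH_n$ has automorphisms $\rho_1,\rho_2$ which fix the $T_i$ and satisfy
$$\rho_1(Y_i)=Y_i,\quad\rho_1(x_1)=x_1Y_1,\qquad\rho_2(x_i)=x_i,\quad\rho_2(Y_1)=Y_1x_1 .$$
They preserve $\SH_n$. On difference operators $\rho_2$ is the substitution $\partial_i\mapsto qx_i\partial_i$.

\begin{theo}[Schiffmann--Vasserot, {\cite[Section 2 and Theorem 3.1]{SV}}]\label{T:SV}
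There is a surjective graded homomorphism $\Psi_n:\A_\cK\to\SH_{n,\cK}$ which intertwines $(a,b)\mapsto(a,a+b)$ with $\rho_1$ and $(a,b)\mapsto(a+b,b)$ with $\rho_2$. For $r\ge1$ it satisfies
\begin{align*}
\Psi_n(P_{(0,r)})&=\textstyle\sum_iY_i^rS,&\Psi_n(P_{(r,0)})&=\textstyle q^r\sum_ix_i^rS,\\
\Psi_n(P_{(0,-r)})&=\textstyle q^r\sum_iY_i^{-r}S,&\Psi_n(P_{(-r,0)})&=\textstyle\sum_ix_i^{-r}S.
\end{align*}
\end{theo}

We let $\Psi_0$ be the homomorphism to $\cK$ which kills every $P_\x$. By equivariance $\Psi_n(\A)\subset\SH_n$.

Put $\xi=x_1\cdots x_n$ and $\eta=\partial_1\cdots\partial_n=Y_1\cdots Y_n$. We have $\rho_2(\eta)=q^n\xi\eta$. Computing $\Psi_n(e_n^{(1,1)})$ in two ways gives $\rho_1(\xi)=\xi\eta$. Hence, for $\x=(a,b)$ primitive,
\begin{equation}\label{E:det}
\Psi_n(e_n^\x)\in q^\Z\,\xi^a\eta^b,\qquad\Psi_n(e_n^\x e_n^{-\x})=q^n .
\end{equation}

\no{2.3} For $f\in\cA[z_1^{\pm1},\dots,z_k^{\pm1}]^{\Sg_k}$ set
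$$M_k(f)=\sum_{|I|=k}f(x_I)\prod_{i\in I,\,j\notin I}c(x_i/x_j)\prod_{i\in I}\partial_i ,$$
where $x_I=(x_i)_{i\in I}$. This is zero if $k>n$. Macdonald's formula reads $e_k(Y)S=M_k(1)$, see \cite[Section~4.1]{SV}.

Let $\le$ be the dominance order on $\Z^n$. Write $\mu^+$ for the dominant weight in $W\mu$, and $W_\lambda$ for the stabilizer of $\lambda$. For $\lambda$ dominant put
$$C_\lambda=\prod_{i<j}\ \prod_{0\le r<\lambda_i-\lambda_j}c(q^rx_i/x_j).$$
We say that a $W$-invariant operator $u=\sum u_\mu\partial^\mu$ has \emph{leading term} $(\lambda,g)$ if $u_\lambda=gC_\lambda$, and $u_\mu=0$ unless $\mu^+\le\lambda$. Since $C_\lambda\,\partial^\lambda(C_{\lambda'})=C_{\lambda+\lambda'}$, leading terms multiply by the rule
\begin{equation}\label{E:lead}
(\lambda,g)\cdot(\lambda',g')=(\lambda+\lambda',\,g\,\partial^\lambda(g')).
\end{equation}
For a partition $\lambda$ with $\ell$ parts, let $R_\lambda$ be the ring of invariants of the stabilizer of $\lambda$ in $\cA[x_1^{\pm1},\dots,x_\ell^{\pm1}]$. The next lemma is familiar in the theory of Coulomb branches, cf.\ \cite{BFN}, \cite{FT}. We prove it in the form that we need.

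\begin{lem}\label{L:lead}
The following hold.
\begin{enumerate}
\item[i)] We have $M_k(f)\in\SH_n$.
\item[ii)] Let $u\in\SH_n$, and let $\lambda$ be maximal among the dominant weights with $u_\lambda\ne0$. Then $u_\lambda\in C_\lambda\,\cA[x_1^{\pm1},\dots,x_n^{\pm1}]^{W_\lambda}$.
\item[iii)] Let $\lambda$ be a partition with columns $k_1\ge\dots\ge k_s$, and let $g\in R_\lambda$. There is a sum of products $M_{k_1}(f_1)\cdots M_{k_s}(f_s)$, with the $f_j$ independent of $n$, which has leading term $(\lambda,g)$ for all $n\ge k_1$.
\end{enumerate}
\end{lem}

\begin{proof}
i) Let $W'$ be the set of shortest representatives of $W/(\Sg_{n-k}\times\Sg_k)$, and put
$$h=\sum_{w\in W'}v^{l(w)}T_w\,f(x_{n-k+1},\dots,x_n)\,\omega^k .$$
We have $\Res(\omega^k)=\partial_{n-k+1}\cdots\partial_n$, so $h$ preserves symmetric functions. Thus $\Res(h)$ is $W$-invariant. It involves only products of $k$ distinct shifts. Only the longest $w\in W'$ contributes to $\partial_1\cdots\partial_k$, with coefficient $v^{k(n-k)}f(x_1,\dots,x_k)\prod_{i\le k<j}c(x_i/x_j)$. Hence $\Res(h)=v^{k(n-k)}M_k(f)$.

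ii) Let $w_\mu$ be the shortest element of $\partial^\mu W$. Write $\nu\preceq\mu$ if $w_\nu\le w_\mu$ in the Bruhat order. We use three standard facts, see \cite{Ch} and \cite[Chapters 2, 4]{M2}.
\begin{itemize}
\item The $T_w$, $w\in\widehat W$, span $\HH_n$ as a left $\cA[x^{\pm1}]$-module.
\item The operator $\Res(T_{w_\mu})$ involves only $\partial^\nu$ with $\nu\preceq\mu$, and the coefficient of $\partial^\mu$ is nonzero. If $\mu$ is dominant then $w_\mu=\partial^\mu$ and this coefficient is $C_\mu$.
\item We have $\mu\preceq\mu^+$, and $\nu\preceq\mu$ implies $\nu^+\le\mu^+$.
\end{itemize}
Write $u=\sum_\mu g_\mu\Res(T_{w_\mu})$ with $g_\mu\in\cA[x^{\pm1}]$. Suppose that $g_\mu\ne0$ for some $\mu\succ\lambda$, and take such a $\mu$ maximal. Then $u_\mu\neq0$, so $u_{\mu^+}\ne0$ by invariance. As $\mu^+\ge\lambda$ we get $\mu^+=\lambda$, hence $\mu\preceq\lambda$, which is absurd. Therefore $u_\lambda=g_\lambda C_\lambda$. Both $u_\lambda$ and $C_\lambda$ are $W_\lambda$-invariant, hence so is $g_\lambda$.

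iii) By \eqref{E:lead} such a product has leading term $\big(\lambda,\prod_jf_j(q^{j-1}x_1,\dots,q^{j-1}x_{k_j})\big)$. The polynomials so obtained span a subring of $R_\lambda$. It contains the coefficients of $\prod_{i\le k_j}(1+sx_i^{\pm1})$ for each $j$. Dividing two such series, we see that it contains the elementary symmetric functions in the $x_i$, and in the $x_i^{-1}$, of each block of equal parts of $\lambda$. So it is $R_\lambda$.
\end{proof}

\begin{cor}\label{C:gen}
The algebra $\SH_n$ is generated by $\eta^{-1}$ and the $M_k(f)$. It is a free $\cA$-module.
\end{cor}

\begin{proof}
Multiplying the elements of iii) by powers of $\eta^{-1}$, we obtain every leading term $(\lambda,g)$ with $\lambda$ dominant and $g\in\cA[x^{\pm1}]^{W_\lambda}$. Choose one such element for each $\lambda$ and each $g$ in a basis of this ring. By ii), and because only finitely many dominant weights lie below a given one, these elements form a basis of $\SH_n$.
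\end{proof}

\section{The integral form}

\no{3.1} We will use Cramer's rule in the following form. Suppose that finitely many elements of a free $\cA$-module remain linearly independent modulo a maximal ideal $\m$. Then they are independent over $\cK$, and any $\cK$-linear combination of them which lies in the module has its coefficients in $\cA_\m$.

\begin{lem}\label{L:v1}
Let $\k$ be a field in which $v=1$. The elements $\Psi_N(b_\p)$, where $\p$ has at most $N$ steps, are linearly independent in $\SH_{N,\k}$.
\end{lem}

\begin{proof}
At $v=1$ we have $T_i=s_i$, $Y_i=\partial_i$, $\rho_1(x_i)=x_i\partial_i$ and $\rho_2(\partial_i)=\partial_ix_i$. So, for $\x=(a,b)$ primitive, $\Psi_N(f^\x)$ specializes to $f(z_1,\dots,z_N)$ with $z_i=q^cx_i^a\partial_i^b$, for an integer $c$ depending only on $\x$.

The monomials $\prod_ix_i^{a_i}\partial_i^{b_i}$ are indexed by $N$-tuples of vectors $(a_i,b_i)$. Expand $\Psi_N(b_\p)$ in these monomials. The terms in which different factors of $b_\p$ use disjoint sets of indices give the tuples whose nonzero entries form the multiset $\p$. Each such tuple occurs once, with a power of $q$ as coefficient. All other terms have fewer nonzero entries. The lemma follows by triangularity.
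\end{proof}

With Theorem~\ref{T:BS} this gives
\begin{equation}\label{E:faith}
\textstyle\bigcap_N\Ker\Psi_N=0\quad\text{in }\A_\cK .
\end{equation}

\no{3.2} For $r\ne0$ consider the derivation
$$\delta_r=q^{-\max(r,0)}(1-q^r)^{-1}\,\mathrm{ad}\,P_{(r,0)} .$$
These derivations commute. They preserve $\A^\circ$ and $\A_F$. They preserve $\A^U_\cK$ by Lemma~\ref{L:gen} and relation ii), and they preserve $\A^Q_\cK$ if $r>0$. Note that
$$\textstyle\big[\sum_ix_i^r,\,M_k(f)\big]=(1-q^r)\,M_k\big(f\cdot\sum_iz_i^r\big).$$
Let $k\ge1$ and $f\in\Z[z_1^{\pm1},\dots,z_k^{\pm1}]^{\Sg_k}$. Write $f$ as a polynomial $G$ over $\Q$ in the power sums $\sum_iz_i^r$, $r\ne0$, and put
$$\M_k(f)=G(\delta_r)\,e_k^{(0,1)} .$$
Then $\Psi_n(\M_k(f))=M_k(f)$ for all $n$. By \eqref{E:faith}, $\M_k(f)$ does not depend on the choice of $G$. It lies in $\A^\circ\cap\A_F\cap\A^U_\cK$. If $f$ is a polynomial, it also lies in $\A^Q_\cK$. We extend $\M_k$ by $\cA$-linearity.

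Let $\tau$ be the shear $(a,b)\mapsto(a+b,b)$. The following identities are clear after applying any $\Psi_n$, so they hold by \eqref{E:faith}:
\begin{gather}
\tau\,\M_k(f)=q^k\,\M_k(z_1\cdots z_kf),\qquad e_k^{(a,1)}=q^{ak}\,\M_k\big((z_1\cdots z_k)^a\big),\label{E:shear}\\
E^{(1,0)}(s)\,\M_k(f)\,E^{(1,0)}(s)^{-1}=\M_k\Big(f\prod_i\frac{1+qsz_i}{1+q^2sz_i}\Big),\label{E:conj+}\\
E^{(-1,0)}(s)\,\M_k(f)\,E^{(-1,0)}(s)^{-1}=\M_k\Big(f\prod_i\frac{1+sz_i^{-1}}{1+q^{-1}sz_i^{-1}}\Big).\label{E:conj-}
\end{gather}

\begin{theo}\label{T:PBW}
The $b_\p$ form an $\cA$-basis of $\A$. We have $\M_k(f)\in\A$, and $\Psi_n(\A)=\SH_n$.
\end{theo}

\begin{proof}
Let $u$ be a monomial in the $e_k^\x$, or an element $\M_k(f)$ with $f$ defined over $\Z$. Write $u=\sum c_\p b_\p$. We must prove that $c_\p\in\cA$.

We know that $c_\p\in\cA^\circ\cap F$. So the reduced denominator of $c_\p$ in $\Z[q^{\pm1},t^{\pm1}]$ is a product of factors of four kinds: prime numbers, cyclotomic polynomials in $q$, cyclotomic polynomials in $q/t$, and cyclotomic polynomials in $t$.

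A factor of one of the first three kinds becomes a nonunit of $\Z[q^{\pm1}]$ at $v=1$. Hence it lies in a maximal ideal $\m\subset\cA$ containing $v-1$. But $\Psi_N(u)$ belongs to the free module $\SH_N$ for all $N$, so $c_\p\in\cA_\m$ by Lemma~\ref{L:v1} and Cramer's rule. Thus these factors do not occur. The involution $t\mapsto q/t$ fixes $c_\p$ and exchanges the last two kinds, so the fourth kind does not occur either.

The last assertion follows from Corollary~\ref{C:gen}, since $\Psi_n(e_n^{(0,-1)})=q^n\eta^{-1}$.
\end{proof}

\section{The kernel of the projection map}

\no{4.1} Let $J_n$ be the two-sided ideal of $\A$ generated by the elements $\alpha\,\M_m(f)$, with $\alpha\in SL(2,\Z)$, $m>n$ and $f$ arbitrary. It is stable under $SL(2,\Z)$ and is killed by $\Psi_0,\dots,\Psi_n$.

For each partition $\lambda$ fix an $\cA$-basis of $R_\lambda$. For $g$ in this basis let $u_{\lambda,g}\in\A^U$ be the sum of products $\M_{k_1}(f_1)\cdots\M_{k_s}(f_s)$ provided by Lemma~\ref{L:lead}~iii). For $\lambda=\emptyset$ we take $u_{\emptyset,1}=1$. As $k_1=\ell(\lambda)$, we have $u_{\lambda,g}\in J_n$ if $\ell(\lambda)>n$. If $\ell(\lambda)\le n$, then $\Psi_n(u_{\lambda,g})$ has leading term $(\lambda,g)$.

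\begin{prop}\label{P:half}
The $u_{\lambda,g}$ form an $\cA$-basis of $\A^U$. For any half-plane $C$ we have $\A^C\cap\Ker\Psi_n\subset J_n$.
\end{prop}

\begin{proof}
Let $u\in\A^U_\cK$. The operator $\Psi_N(u)$ involves only $\partial^\mu$ with all $\mu_i\ge0$. We claim that, for a partition $\lambda$ with $\ell\le N$ parts, the coefficient of $\partial^\lambda$ is
\begin{equation}\label{E:stable}
\phi_\lambda(u)\prod_{i\le\ell<j\le N}\ \prod_{0\le r<\lambda_i}c(q^rx_i/x_j),
\end{equation}
where $\phi_\lambda(u)\in\cK(x_1,\dots,x_\ell)$ is independent of $N$. By Lemma~\ref{L:gen} we may assume that $\Psi_N(u)=M_1(f_1)\cdots M_1(f_k)$. The coefficient is then a sum over the sequences $(i_1,\dots,i_k)$ in which each $i$ occurs $\lambda_i$ times. In every term, the factors involving some $x_j$ with $j>\ell$ are exactly those displayed in \eqref{E:stable}. This proves the claim.

Now let $u\in\A^U$ be nonzero. Only finitely many $\phi_\lambda(u)$ are nonzero, and by \eqref{E:faith} at least one is. Take $\lambda$ maximal with $\phi_\lambda(u)\ne0$, and take $N$ large. By Lemma~\ref{L:lead}~ii) the expression \eqref{E:stable} equals $gC_\lambda$, for a $W_\lambda$-invariant Laurent polynomial $g$ over $\cA$. The product in \eqref{E:stable} is precisely the part of $C_\lambda$ which involves $x_{\ell+1},\dots,x_N$. Hence $g\in R_\lambda$. Subtracting from $u$ a combination of the $u_{\lambda,g'}$, we kill $\phi_\lambda(u)$ and change $\phi_\mu(u)$ only for $\mu\le\lambda$. After finitely many steps we reach $0$. So the $u_{\lambda,g}$ span $\A^U$.

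The $\Psi_n(u_{\lambda,g})$ with $\ell(\lambda)\le n$ are linearly independent, as their leading terms show. Therefore the $u_{\lambda,g}$ form a basis, and $\A^U\cap\Ker\Psi_n$ is spanned by those with $\ell(\lambda)>n$. These lie in $J_n$. The case of any $C$ follows by equivariance.
\end{proof}

\no{4.2} We can now prove the main theorem.

\begin{theo}\label{T:main}
The map $(\Psi_0,\dots,\Psi_n)$ induces an isomorphism $\A/J_n\simeq\prod_{j=0}^n\SH_j$. The kernel of $\Psi_n:\A\to\SH_n$ is generated by $J_n$ and $e_n^{(1,0)}e_n^{(-1,0)}-q^n$. The same holds over any commutative $\cA$-algebra $\k$.
\end{theo}

\begin{proof}
The last sentence follows from the others by right exactness of the tensor product. The case $n=0$ is clear, as $J_0$ contains all $e_k^\x$ with $k\ge1$. Let $n\ge1$. Put $B=\A/J_n$, and let $D_\x\in B$ be the class of $e_n^\x$. We write $\doteq$ for equality up to a power of $q$. Proposition~\ref{P:half} gives the following principle.
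\begin{itemize}
\item[$(*)$] If $C$ is a half-plane or a quadrant, two elements of $\A^C$ with the same image under $\Psi_n$ are equal in $B$.
\end{itemize}

\smallskip\noindent\emph{Step 1. A central idempotent.} For $u\in B$ homogeneous of degree $\z$ we have
\begin{equation}\label{E:normal}
D_\x\,u=q^{\det(\z,\x)}\,u\,D_\x .
\end{equation}
Indeed, this holds in $\SH_n$ by \eqref{E:det}, and it suffices to check it in $B$ for $u=e_k^\y$. If $\y\ne-\x$ it follows from $(*)$. If $\y=-\x$ it is relation i). Hence the element
$$\epsilon_\x=q^{-n}D_\x D_{-\x}=\epsilon_{-\x}$$
is central. By \eqref{E:det} we have $\Psi_n(\epsilon_\x)=1$.

Let $(\x,\y)$ be a basis of $\Z^2$. By \eqref{E:det} and $(*)$,
\begin{equation}\label{E:add}
D_\x D_\y\doteq D_{\x+\y}.
\end{equation}
Using this twice we get $\epsilon_\x D_\y\doteq D_\x D_{\y-\x}\doteq D_\y$. Applying $\Psi_n$ shows that the power of $q$ is trivial, so $\epsilon_\x D_\y=D_\y$. Multiplying by $q^{-n}D_{-\y}$ gives $\epsilon_\x\epsilon_\y=\epsilon_\y$. By symmetry $\epsilon_\x=\epsilon_\y$. Joining primitive vectors by chains of bases, we conclude that $\epsilon=\epsilon_\x$ is independent of $\x$. It is a central idempotent, it is fixed by $SL(2,\Z)$, and $\epsilon D_\x=D_\x$ for all $\x$.

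\smallskip\noindent\emph{Step 2. The map $\Psi_n:\epsilon B\to\SH_n$ is an isomorphism.} The $D_\x$ are units of the ring $\epsilon B$, with $D_{-\x}\doteq D_\x^{-1}$. Let $G$ be the group which they generate together with $q\epsilon$. By \eqref{E:add} it is generated by $q\epsilon,D_\x,D_\y$ for any basis $(\x,\y)$ of $\Z^2$. For a half-plane or a quadrant $C$, let $B_C\subset\epsilon B$ be the subalgebra generated by $G$ and the image of $\A^C$. We claim that $\Psi_n$ maps $B_C$ isomorphically onto $\SH_n$.

Choose the basis $(\x,\y)$ in $C$. By \eqref{E:normal}, every element of $B_C$ has the form $(D_\x D_\y)^{-N}u$ with $u\in\A^C$. If $\Psi_n$ kills this element then it kills $u$, so $u=0$ in $B$ by $(*)$. This proves injectivity.

For surjectivity it is enough to treat $C=Q$, by equivariance. The algebra $\Psi_n(B_Q)$ contains $\xi^{\pm1}$, $\eta^{\pm1}$, the symmetric polynomials in $x$, and the $M_k(h)$ with $h$ a polynomial. Let $f$ be a symmetric Laurent polynomial in $k$ variables. For $N$ large, $\xi^Nf(x_1,\dots,x_k)$ is a polynomial invariant under $\Sg_k\times\Sg_{n-k}$. It can therefore be written $\sum_jg_j(x_1,\dots,x_n)\,h_j(x_1,\dots,x_k)$ with $g_j,h_j$ symmetric polynomials. Then $\xi^NM_k(f)=\sum_jg_jM_k(h_j)$. Now Corollary~\ref{C:gen} proves the claim.

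It follows from the claim that $B_{C'}=B_C$ whenever $C'\subset C$. Two half-planes which are not opposite contain a common quadrant. Hence all the $B_C$ coincide. This algebra contains every $\epsilon e_k^\x$, so it is $\epsilon B$.

\smallskip\noindent\emph{Step 3. The ideal $\epsilon B$ equals $J_{n-1}/J_n$.} We have $\epsilon\in J_{n-1}/J_n$, since $e_n^\x\in J_{n-1}$. Conversely, we must show that $\alpha\,\M_n(f)\in\epsilon B$. As $\epsilon$ is invariant under $SL(2,\Z)$, we may assume that $\alpha=1$. By \eqref{E:shear} we may also assume that $f$ is a polynomial. Pick $h\in\Lambda$ with $\Psi_n(h^{(1,0)})=f(x_1,\dots,x_n)$. The elements $\M_n(f)$ and $h^{(1,0)}e_n^{(0,1)}$ lie in $\A^Q$, and both have image $f\eta$. By $(*)$ we get $\M_n(f)=h^{(1,0)}D_{(0,1)}$ in $B$, and this lies in $\epsilon B$.

\smallskip
Steps 2 and 3 give $B=\epsilon B\times(1-\epsilon)B\simeq\SH_n\times\A/J_{n-1}$. The first projection is $\Psi_n$, and its kernel is generated by $1-\epsilon$. The theorem follows by induction on $n$.
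\end{proof}

\section{Reduction to one relation}

\no{5.1} In this section $\k$ is a commutative $\cA$-algebra in which $1-q^r$ is invertible for all $r\ge1$. We write $J_{n,\k}$ for the ideal of $\A_\k$ generated by the image of $J_n$.

\begin{lem}\label{L:one}
Let $I$ be a two-sided ideal of $\A_\k$, and let $m\ge1$.
\begin{enumerate}
\item[i)] If $e_m^{(0,1)}$ commutes with $\Lambda^{(-1,0)}$ modulo $I$, then $e_m^{(0,1)}\in I$.
\item[ii)] If $e_m^{(0,1)}\in I$, then $\alpha\,\M_m(f)\in I$ for all $\alpha$ and $f$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathfrak a\subset\k[z_1^{\pm1},\dots,z_m^{\pm1}]^{\Sg_m}$ be the set of $f$ with $\M_m(f)\in I$. It is stable under multiplication by the coefficients of the products in \eqref{E:conj+} and \eqref{E:conj-}. For $1\le r\le m$ the coefficients of $s^r$ in these products are respectively
$$q^r(1-q^r)\,e_r(z)+\cdots,\qquad(1-q^{-r})\,e_r(z^{-1})+\cdots,$$
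where the dots stand for polynomials without constant term in the lower elementary functions. These coefficients generate the ring, so $\mathfrak a$ is an ideal.

i) By \eqref{E:conj-} with $f=1$, the ideal $\mathfrak a$ contains the coefficients of $s,\dots,s^m$ in the second product. Hence it contains $e_1(z^{-1}),\dots,e_m(z^{-1})$. The last of these is a unit, so $1\in\mathfrak a$.

ii) Here $1\in\mathfrak a$. So $I$ contains every $\M_m(f)$, and in particular $e_m^{(\pm1,1)}$ by \eqref{E:shear}. For any basis $(\x,\x')$ of $\Z^2$, some $\alpha$ sends $(0,1)$ to $\x$ and one of $(\pm1,1)$ to $\x'$. Applying the above to $\alpha^{-1}I$, we see that $e_m^\x\in I$ implies $e_m^{\x'}\in I$. Thus $I$ contains all the $e_m^\x$. Applying the above once more to each $\alpha^{-1}I$ finishes the proof.
\end{proof}

\begin{theo}\label{T:one}
The ideal $J_{n,\k}$ is generated by the $e_m^{(0,1)}$ with $m>n$. If $\k$ is admissible, then $J_{n,\k}$ is generated by $e_{n+1}^{(0,1)}$ alone, and the kernel of $\A_\k\to\SH_{n,\k}$ is generated by the single element
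$$r_n=e_{n+1}^{(0,1)}+e_n^{(1,0)}e_n^{(-1,0)}-q^n .$$
\end{theo}

\begin{proof}
The first assertion is Lemma~\ref{L:one}~ii). Let $\k$ be admissible, let $m\ge1$, and let $I$ be the ideal generated by $e_m^{(0,1)}$. By Lemma~\ref{L:one}~ii) it is stable under $SL(2,\Z)$. Take $k=1$ in \eqref{E:conj+}, clear denominators, and compare the coefficients of $s^{m+1}$. This gives
$$\big[e_{m+1}^{(1,0)},\M_1(f)\big]=q\,\M_1(zf)\,e_m^{(1,0)}-q^2\,e_m^{(1,0)}\,\M_1(zf)\ \in I .$$
So, modulo $I$, the element $e_{m+1}^{(1,0)}$ commutes with all the $P_{(a,1)}$. By Lemma~\ref{L:gen} it commutes with $\Lambda^{(0,1)}$. Rotating by a right angle and using Lemma~\ref{L:one}~i), we get $e_{m+1}^{(0,1)}\in I$. The second assertion follows by induction on $m$.

Finally, $r_n$ lies in the kernel, and $e_n^{(1,0)}e_n^{(-1,0)}$ commutes with $\Lambda^{(-1,0)}$. Hence $e_{n+1}^{(0,1)}$ commutes with $\Lambda^{(-1,0)}$ modulo $(r_n)$. By Lemma~\ref{L:one}~i) the ideal $(r_n)$ contains $e_{n+1}^{(0,1)}$. It therefore contains $J_{n,\k}$ and $e_n^{(1,0)}e_n^{(-1,0)}-q^n$, and Theorem~\ref{T:main} applies.
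\end{proof}

\no{5.2} Let $\mathcal X$ be an elliptic curve over $\mathbb F_l$, with Frobenius eigenvalue $\sigma$. Put $v=l^{-1/2}$ and $q=\sigma/l$. The numbers $q$, $t$, $q/t$ have absolute values $l^{-1/2}$, $l^{-1}$, $l^{1/2}$, so $\C$ is admissible. By \cite[Theorem~5.4 and Section~6]{BS}, the algebra $\A_\C=\A^\circ\otimes_{\cA^\circ}\C$ is the Drinfeld double $\mathbf{DU}_{\mathcal X}$ of the spherical Hall algebra of $\mathcal X$.

\begin{cor}
For every $\mathcal X$ and every $n$ we have $\mathbf{DU}_{\mathcal X}/(r_n)\simeq S\HH_{n,\C}S$.
\end{cor}

\noindent\textbf{Remarks.} i) The hypothesis on $q$ cannot be dropped. Take $\k=\Q$ and $q=v=1$. By the proof of Lemma~\ref{L:v1}, $\A_\k$ embeds in a product of commutative rings, so it is the polynomial ring in all the $P_\x$. Its quotient $\SH_{n,\k}$ has finite Krull dimension, hence the kernel is not finitely generated. In particular $\Ker\Psi_n$ is not a finitely generated ideal of $\A$.

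\smallskip\noindent
ii) The hypothesis on $t$ cannot be dropped from the second assertion of Theorem~\ref{T:one}. Let $t\in\C$ be a primitive $d$-th root of unity, with $d\ge n+2$. Let $L\subset(\C^\times)^d$ be the set of points $(x,tx,\dots,t^{d-1}x)$. If $0<k<d$, every coefficient of $M_k(f)$ vanishes on $L$. Also $\eta$ preserves $L$. Hence $\SH_{d,\C}$ acts on the restrictions to $L$ of symmetric Laurent polynomials. On this module $e_{n+1}^{(0,1)}$ acts by zero, while $e_d^{(0,1)}\in J_n$ is invertible.

\smallskip\noindent
iii) At roots of unity the algebra $\A_\k$ is given by the basis $\{b_\p\}$, with structure constants computed over $\cK$ from the relations of Section~1.1. We do not claim that those relations define $\A_\k$ there.

\section{The stable limit}

\no{6.1} By Theorem~\ref{T:main} we have $\varprojlim\A_\k/J_{n,\k}=\prod_{n\ge0}\SH_{n,\k}$ for any $\k$, and the image of $\A_\k$ is dense for the product topology. It remains to see that nothing is lost in the limit. For generic parameters this is \eqref{E:faith}.

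\begin{theo}\label{T:limit}
For every field $\k$ over $\cA$, the map $\A_\k\to\prod_{n\ge0}\SH_{n,\k}$ is injective. Moreover
$$\A=\{u\in\A_\cK;\ \Psi_n(u)\in\SH_n\text{ for all }n\}.$$
\end{theo}

\begin{proof}
Write $u\mapsto\bar u$ for the action of $-1\in SL(2,\Z)$. Each $b_\p$ lies in $\A^U\,\Lambda^{(-1,0)}\A^{-U}\Lambda^{(1,0)}$. So, by Theorem~\ref{T:PBW} and Proposition~\ref{P:half}, $\A$ is spanned by the elements
$$w=u_{\lambda,g}\ h^{(-1,0)}\ \bar u_{\mu,g'}\ h'^{\,(1,0)},$$
where $h,h'$ run over the monomials in the $e_r$. We will show that any finite set of these elements has linearly independent images in $\SH_{N,\k}$ for $N$ large. This proves the first assertion. The second then follows from Cramer's rule, applied at every maximal ideal of $\cA$.

Let $\kappa$ be the automorphism of the ring of difference operators given by $x_i\mapsto q^{-1}x_{N+1-i}^{-1}$ and $\partial_i\mapsto q\,\partial_{N+1-i}^{-1}$. We have $\Psi_N(\bar u)=\kappa\Psi_N(u)$ for $u=P_{(r,0)}$, by Theorem~\ref{T:SV}. This also holds for $u=P_{(0,1)}$, because
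$$\Psi_N(P_{(0,-1)})=q\,M_{N-1}(1)\,\eta^{-1}=q\sum_i\prod_{j\ne i}c(x_j/x_i)\,\partial_i^{-1}.$$
Hence it holds on $\A^U$, by relation ii) and Lemma~\ref{L:gen}. Therefore $\Psi_N(\bar u_{\mu,g'})$ has leading term $(\mu^*,q^{|\mu|}\kappa(g'))$, where $\mu^*=(-\mu_N,\dots,-\mu_1)$.

For $N$ large, distinct pairs $(\lambda,\mu)$ give distinct weights $\nu=\lambda+\mu^*$. By \eqref{E:lead}, $\Psi_N(w)$ has leading term
\begin{equation}\label{E:last}
\Big(\nu,\ q^{|\mu|}\,g\,\kappa(g')\cdot\partial^\lambda\big(h(x^{-1})\big)\cdot\partial^\nu\big(h'(qx)\big)\Big).
\end{equation}
Since $C_\nu$ is nonzero over $\k$, it is enough to prove that the polynomials in \eqref{E:last} are linearly independent for fixed $(\lambda,\mu)$.

The factor $g$ involves only the first $\ell(\lambda)$ variables, and $\kappa(g')$ only the last $\ell(\mu)$. Let $y$ be the set of remaining variables, which are not shifted. For any $r_0$, the functions $e_r(y)$ and $e_r(y^{-1})$ with $1\le r\le r_0$ are algebraically independent once $y$ has at least $2r_0$ elements. Regard the polynomial in \eqref{E:last} as a polynomial in these functions, giving them degree $r$. Its component of highest degree is a power of $q$ times $g\,\kappa(g')\,h(y^{-1})\,h'(y)$. These components are linearly independent over $\k$ as $(g,g',h,h')$ varies. The theorem is proved.
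\end{proof}

\begin{thebibliography}{FFJMM}
\small

\bibitem[BFN]{BFN} A. Braverman, M. Finkelberg, H. Nakajima, \emph{Towards a mathematical definition of Coulomb branches of $3$-dimensional $\mathcal N=4$ gauge theories, II}, Adv. Theor. Math. Phys. \textbf{22} (2018).

\bibitem[BS]{BS} I. Burban, O. Schiffmann, \emph{On the Hall algebra of an elliptic curve, I}, Duke Math. J. \textbf{161} (2012), 1171--1231.

\bibitem[Ch]{Ch} I. Cherednik, \emph{Double affine Hecke algebras}, London Math. Soc. Lecture Note Ser. \textbf{319}, Cambridge Univ. Press, 2005.

\bibitem[DK]{DK} P. Di Francesco, R. Kedem, \emph{$(t,q)$-deformed Q-systems, DAHA and quantum toroidal algebras via generalized Macdonald operators}, arXiv:1704.00154.

\bibitem[FFJMM]{FFJMM} B. Feigin, E. Feigin, M. Jimbo, T. Miwa, E. Mukhin, \emph{Quantum continuous $\mathfrak{gl}_\infty$: semi-infinite construction of representations}, arXiv:1002.3100.

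\bibitem[FHHSY]{FHHSY} B. Feigin, K. Hashizume, A. Hoshino, J. Shiraishi, S. Yanagida, \emph{A commutative algebra on degenerate $\mathbb{CP}^1$ and Macdonald polynomials}, J. Math. Phys. \textbf{50} (2009).

\bibitem[FT]{FT} M. Finkelberg, A. Tsymbaliuk, \emph{Shifted quantum affine algebras: integral forms in type $A$}, Arnold Math. J. \textbf{5} (2019).

\bibitem[JN]{JN} S. Jindal, A. Negu\c{t}, \emph{$K$-theoretic Hall algebras and Coulomb branches}, arXiv:2605.19487.

\bibitem[Ko]{Ko} T. Koornwinder, \emph{Zhedanov's algebra $AW(3)$ and the double affine Hecke algebra in the rank one case. II. The spherical subalgebra}, SIGMA \textbf{4} (2008).

\bibitem[M1]{M1} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford Univ. Press, 1995.

\bibitem[M2]{M2} I. G. Macdonald, \emph{Affine Hecke algebras and orthogonal polynomials}, Cambridge Univ. Press, 2003.

\bibitem[MW]{MW} D. Muthiah, A. Weekes, \emph{Coulomb branches, quantized zastavas, Kac polynomials, and shuffle algebras}, arXiv:2607.24711.

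\bibitem[Ne]{Ne} A. Negu\c{t}, \emph{An integral form of quantum toroidal $\mathfrak{gl}_1$}, arXiv:2209.04852.

\bibitem[SV]{SV} O. Schiffmann, E. Vasserot, \emph{The elliptic Hall algebra, Cherednik Hecke algebras and Macdonald polynomials}, Compos. Math. \textbf{147} (2011), 188--234; arXiv:0802.4001.

\end{thebibliography}

\end{document}
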